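# The Hausdorff dimension of families with a common hypercyclic vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkarin proved that if the operators $aT+bI$, $(a,b)\in\Lambda\subset\mathbb R_+\times\mathbb C$, have a common hypercyclic vector, then $\Lambda$ has three-dimensional Lebesgue measure zero. We prove that $\Lambda$ has Hausdorff dimension at most $2$. More generally, in a space of commuting operators of complex dimension $m$, those with a given hypercyclic vector form a set of dimension at most $m+1$, and this is sharp for every $m$. For real families $aT+bI$ we obtain the sharp bound $1$, which answers a question of Shkarin. A version for holomorphic families answers two of his questions on operator groups.

## 1. Introduction

Topological vector spaces are Hausdorff, and operators are linear and continuous. We write $X^*$ for the dual of $X$, and $HC(T)$ for the set of vectors with dense $T$-orbit. A *gauge* is a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$. The associated Hausdorff measure is $\mathcal H^h$, and $\dim_H$ is Hausdorff dimension.

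### Previous results

Let $B$ be the backward shift on $\ell_2$. Abakumov and Gordon [1] showed that the operators $aB$, $a>1$, have a common hypercyclic vector. Borichev observed (see [1]) that the operators $aB\oplus bB$ can share one only on a Lebesgue null set of parameters. Shkarin found an obstruction that applies to every operator.

**Theorem S** ([11, Theorem 1.3]). *Let $T$ be an operator on a complex topological vector space $X$ with $X^*\ne\{0\}$, and let $\Lambda\subset\mathbb R_+\times\mathbb C$. If the operators $aT+bI$, $(a,b)\in\Lambda$, have a common hypercyclic vector, then $\Lambda$ has three-dimensional Lebesgue measure zero.*

He left the real case open. In particular, he asked whether a family $\{aT+bI:a>0,\ b\in\mathbb R\}$ on a real Fréchet space can have a common hypercyclic vector [11, Question 7.8].

Bayart, Costa and Menet [2] later obtained bounds on Hausdorff dimension, including the bound $1$ in Borichev's example. Costa, Ernst, Mestiri and Mouze [4] continue this line of work. The general theorem of [2] assumes a lower Lipschitz estimate in the parameter. This forces the parameters that visit a given ball at time $n$ to form a single set of small diameter. No such estimate is available for $aT+bI$ with arbitrary $T$. To my knowledge, Theorem S has remained the best general result for these families, and the real question has remained open.

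### New results

**Theorem 1.** *Under the hypotheses of Theorem S,*
$$\dim_H\Lambda\le2 .$$
*More precisely, $\mathcal H^h(\Lambda)=0$ for every gauge with $\sum_n n\,h(1/n)<\infty$. Moreover, for every real affine line $\ell\subset\mathbb C$, the set $\{(a,b)\in\Lambda:b/a\in\ell\}$ has dimension at most $1$.*

Theorem S is the case $h(r)=r^3$. Theorem 1 allows, for example, $h(r)=r^2/\log^2(1/r)$ near $0$.

The first part of Theorem 1 comes from a bound for all commuting linear families. It cuts the real dimension $2m$ of the parameter space almost in half.

**Theorem 2.** *Let $T_1,\dots,T_m$ be commuting operators on a complex topological vector space $X$ whose adjoints are linearly independent. Put $T_\lambda=\sum_j\lambda_jT_j$. For every $x\in X$, the set $\Lambda=\{\lambda\in\mathbb C^m:x\in HC(T_\lambda)\}$ satisfies*
$$\dim_H\Lambda\le m+1 .$$
*More precisely, $\mathcal H^h(\Lambda)=0$ whenever $\sum_n n^mh(1/n)<\infty$. For every $m$, the dimension $m+1$ is attained on a Hilbert space.*

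If $X$ is locally convex, the hypothesis on the adjoints just says that $T_1,\dots,T_m$ are linearly independent.

**Theorem 3.** *Let $T$ be an operator on a real topological vector space $X$ with $X^*\neq\{0\}$. For every $x\in X$, the set $\Lambda=\{(a,b)\in\mathbb R^2:x\in HC(aT+bI)\}$ satisfies*
$$\dim_H\Lambda\le1 .$$
*More precisely, $\mathcal H^h(\Lambda)=0$ whenever $\sum_nh(1/n)<\infty$.*

The family $\{aB:a>1\}$ shows that the bound $1$ is sharp. Theorem 3 answers [11, Question 7.8] negatively. It also gives a measure-zero theorem that needs neither complex scalars nor commutativity.

**Corollary 4.** *Let $\mathcal V$ be a finite-dimensional real space of operators on a nonzero Fréchet space, with $I\in\mathcal V$. For every vector $x$, the set $\{A\in\mathcal V:x\in HC(A)\}$ is Lebesgue null in $\mathcal V$.*

Section 5 extends Theorem 2 to holomorphic families and gives negative answers to [11, Questions 7.5 and 7.6].

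One point is left open. The bound $2$ holds, and is optimal, for commuting pencils $aT_1+bT_2$ as in Theorem 2 with $a>0$ and $b\in\mathbb C$. I do not know whether it is attained when $T_2=I$. In that case the optimal bound lies in $[1,2]$.

**Sources of the methods.** The polynomials $f((T+tI)^nx)$ and their differentiation rule come from [11]. Covering the parameters that return at time $n$ is the approach of Borichev and of [2]. The new ingredients are two counts of how many balls of radius $1/n$ are needed. The complex count applies Lelong's inequality to a graph, in the spirit of Gromov's entropy bound [7]. The real count uses the classical de Gua–Fourier count of extra zeros of successive derivatives.

## 2. Covering lemmas

A dense orbit in a nonzero topological vector space visits every nonempty open set infinitely often, because the space has no isolated points. We combine this with the following standard fact.

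**Lemma 5.** *Suppose that every point of $\Lambda\subset\mathbb R^d$ lies in infinitely many of the sets $E_n$. Suppose also that, for large $n$, $E_n$ is covered by $M_n$ balls of radius $C/n$. If $\sum M_nh(1/n)<\infty$, then $\mathcal H^h(\Lambda)=0$.*

*Proof.* Split each ball into a bounded number of sets of diameter at most $1/n$. The pieces with $n\ge N$ cover $\Lambda$. The sum of $h(\operatorname{diam})$ over them is $O\big(\sum_{n\ge N}M_nh(1/n)\big)$, which tends to $0$. ∎

The same subdivision shows that locally Lipschitz maps between Euclidean spaces preserve $\mathcal H^h$-null sets.

A set is *$\delta$-separated* if distinct points are at distance at least $\delta$. If every $\delta$-separated subset of $E$ has at most $M$ points, then $E$ is covered by $M$ balls of radius $\delta$.

Let $\Omega\subset\mathbb C^m$ be open, let $\Phi:\Omega\to\mathbb C^m$ be holomorphic, and let $R\ge1$. Using Euclidean norms, define
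$$E(\Phi,n,R)=\Big\{\lambda\in\Omega:\ |\Phi(\lambda)|\le R,\quad \frac nR|v|\le|D\Phi(\lambda)v|\le Rn|v|\ \text{ for all }v\in\mathbb C^m\Big\}.$$

The next lemma assumes no bound on second derivatives. This matters because, on a general space, a visit to an open set controls only finitely many derivatives, and only at one parameter.

**Lemma 6.** *Let $d\ge1$.*

*(a) If $\Omega=\mathbb C^m$ and $\Phi$ is a polynomial map of degree at most $d$, then $E(\Phi,n,R)$ is covered by $Cd^m$ balls of radius $1/n$, where $C=C(m,R)$.*

*(b) Let $K\subset\Omega$ be compact. If $|\Phi|\le e^d$ on $\Omega$ and $n\ge n_0(K,\Omega)$, then $K\cap E(\Phi,n,R)$ is covered by $Cd^m$ balls of radius $1/n$, where $C=C(m,R,K,\Omega)$.*

*Proof.* Let $\lambda^1,\dots,\lambda^M$ be $1/n$-separated points of the set in question. We show that $M\le Cd^m$. In case (b), fix a compact neighbourhood $L\subset\Omega$ of $K$, and choose $n_0$ so that $L$ contains the $1/n_0$-neighbourhood of $K$.

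Define
$$\Psi=(\Phi,\ n^{-1}D\Phi):\Omega\to\mathbb C^{m+m^2},\qquad \Gamma=\{(n\lambda,\Psi(\lambda)):\lambda\in\Omega\}.$$
Then $\Gamma$ is a closed complex submanifold of $n\Omega\times\mathbb C^{m+m^2}$ of dimension $m$.

Put $r=1/(2R)$, and let $B_i$ be the open ball of radius $r$ centred at $(n\lambda^i,\Psi(\lambda^i))$. These balls are disjoint and lie in $n\Omega\times\mathbb C^{m+m^2}$.

Lelong's inequality [5, Chapter III] states that a closed analytic subset of a ball of radius $r$, of pure dimension $m$ and containing the centre, has $2m$-dimensional volume at least $\pi^mr^{2m}/m!$. Let $U$ be the open set of those $\lambda$ with $(n\lambda,\Psi(\lambda))\in\bigcup_iB_i$, and let $G=(D\Psi)^*D\Psi$. Computing the volume of the part of $\Gamma$ over $U$ gives
$$M\,\frac{\pi^mr^{2m}}{m!}\le\int_U\det(n^2I+G)\,dV .$$

For each $\lambda\in U$ there is an $i$ with $|\Psi(\lambda)-\Psi(\lambda^i)|<r$. The operator norm of a matrix is at most its Euclidean norm. Hence, on $U$,
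$$|\Psi|\le R_1:=R\sqrt{m+1}+1,\qquad |D\Phi\,v|\ge(R^{-1}-r)n|v|=rn|v| .$$
Therefore $G\ge r^2n^2I$, and so $n^2I+G\le(1+r^{-2})G$ on $U$. It follows that
$$M\le C(m,R)\int_U\det G\,dV. \tag{1}$$

(a) By the Cauchy–Binet formula, $\det G=\sum_J|\det D\Psi_J|^2$, where $\Psi_J$ runs over the maps formed by $m$ of the coordinates of $\Psi$. Each $\Psi_J:\mathbb C^m\to\mathbb C^m$ has degree at most $d$. By Bézout's theorem, each of its fibres contains at most $d^m$ points at which $\det D\Psi_J\ne0$.

The real Jacobian of $\Psi_J$ is $|\det D\Psi_J|^2$, and $|\Psi_J|\le R_1$ on $U$. The area formula gives
$$\int_U|\det D\Psi_J|^2\,dV\le d^m\,\frac{\pi^mR_1^{2m}}{m!}.$$
Together with (1), this proves (a).

(b) The function $u=\log(1+|\Psi|^2)$ is smooth and plurisubharmonic. Its Levi form at a vector $v$ is at least $(1+|\Psi|^2)^{-2}|D\Psi\,v|^2$. Hence
$$\det G\le(1+R_1^2)^{2m}\det(u_{j\bar k})\quad\text{on }U .$$

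Fix an open set $\Omega'$ with $L\subset\Omega'\Subset\Omega$. Cauchy's estimates give $0\le u\le Cd$ on $\Omega'$. The Chern–Levine–Nirenberg inequality [5, Chapter III] states that
$$\int_L\det(u_{j\bar k})\,dV\le C(L,\Omega')\sup_{\Omega'}|u|^m .$$
Since $U\subset L$, (1) now proves (b). ∎

## 3. Complex linear families

### The upper bound in Theorem 2

We may assume that $\Lambda$ contains a point $\mu$. We first find a continuous linear map $\Pi:X\to\mathbb C^m$ such that
$$\Pi(T_vx)=v\qquad(v\in\mathbb C^m). \tag{2}$$

Suppose that $f(T_vx)=0$ for all $f\in X^*$. By commutativity,
$$f(T_vT_\mu^nx)=(f\circ T_\mu^n)(T_vx)=0$$
for all $f$ and $n$. The orbit of $x$ under $T_\mu$ is dense, so $T_v^*=0$, and hence $v=0$.

Thus the functionals $v\mapsto f(T_vx)$ separate the points of $\mathbb C^m$. They form a linear space, so they include the coordinate functionals. This gives (2).

Put $\Phi_n(\lambda)=\Pi(T_\lambda^nx)$. This is a homogeneous polynomial map of degree $n$. With $y=T_\lambda^{n-1}x$, commutativity gives
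$$\Phi_n(\lambda)=\Pi(T_\lambda y),\qquad n^{-1}D\Phi_n(\lambda)v=\Pi(T_vy). \tag{3}$$
The vector and the matrix defined by the right-hand sides depend continuously on $y$. At $y=x$ they equal $\lambda$ and the identity matrix.

Fix an integer $R\ge2$ and put $E_n=E(\Phi_n,n,R)$. Let $\lambda\in\Lambda$ with $|\lambda|<R$. The sequence $T_\lambda^{n-1}x$ visits each neighbourhood of $x$ infinitely often. By (3), $\lambda\in E_n$ for infinitely many $n$.

By Lemma 6(a),
$$E_n\text{ is covered by }Cn^m\text{ balls of radius }1/n. \tag{4}$$
If $\sum n^mh(1/n)<\infty$, Lemma 5 shows that $\Lambda\cap\{|\lambda|<R\}$ is $\mathcal H^h$-null. Taking the union over $R$ gives $\mathcal H^h(\Lambda)=0$. The gauges $h(r)=r^s$ with $s>m+1$ give $\dim_H\Lambda\le m+1$. ∎

### Sharpness in Theorem 2

The example combines two known results. Let $X$ be the direct sum of $m$ copies of $\ell_2$. Let $T_j$ act as $B$ on the $j$th summand and as $0$ on the others. These operators commute and are linearly independent.

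Put $S=B\oplus\dots\oplus B$. The operators $rS$, $r>1$, have a common hypercyclic vector $x$. This extension of the Abakumov–Gordon theorem is contained in [11, Corollary 1.10], applied to the finitely supported vectors and the forward shift.

We also use the following theorem from [10]. If $x\in HC(A)$ and $g$ is a topological generator of a compact group $\mathbb G$, then $\{(A^nx,g^n):n\ge0\}$ is dense in $X\times\mathbb G$.

Let $r>1$ and let $\omega$ belong to the torus $\mathbb T^m$. Apply the theorem to $A=rS$ and the closed subgroup generated by $\omega$. For each $y\in X$, there is a sequence of integers $n$ along which $(rS)^nx\to y$ and $\omega^n\to(1,\dots,1)$. Along this sequence,
$$T_{r\omega}^nx=\operatorname{diag}(\omega_1^n,\dots,\omega_m^n)(rS)^nx\to y .$$
So $\Lambda$ contains $\{\lambda:|\lambda_1|=\dots=|\lambda_m|>1\}$, a manifold of real dimension $m+1$. ∎

### The gauge estimate in Theorem 1

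Assume that $\Lambda\ne\varnothing$, and let $x$ be a common hypercyclic vector.

The adjoint of a hypercyclic operator $A$ on $X$ is not a scalar $c$. Otherwise, a nonzero $f\in X^*$ would map each orbit to a geometric sequence, and no geometric sequence is dense in the scalar field. Consequently $a>0$ on $\Lambda$, and $T^*$ and $I^*$ are linearly independent.

The proof of Theorem 2 therefore applies with $m=2$, $T_1=T$ and $T_2=I$. Keep its sets $E_n\subset\mathbb C^2$, and put
$$K_R=\{(a,b)\in\mathbb R\times\mathbb C:\ a\ge1/R,\ |(a,b)|<R\}.$$
Every point of $\Lambda\cap K_R$ lies in infinitely many $E_n$.

Since $\Phi_n$ is homogeneous, $E_n$ is invariant under $\lambda\mapsto e^{i\theta}\lambda$. The map $(\theta,a,b)\mapsto e^{i\theta}(a,b)$ is bi-Lipschitz on $[0,1]\times K_R$, with inverse given by $\theta=\arg\lambda_1$, $a=|\lambda_1|$ and $b=e^{-i\theta}\lambda_2$.

Let $F\subset E_n\cap K_R$ be $1/n$-separated. The $n\cdot\#F$ points
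$$e^{ij/n}\lambda\qquad(\lambda\in F,\ 1\le j\le n)$$
lie in $E_n$ and are $c_R/n$-separated for some $c_R>0$. A ball of radius $1/n$ contains a bounded number of them. By (4), $n\cdot\#F\le C_Rn^2$.

Hence $E_n\cap K_R$ is covered by $C_Rn$ balls of radius $1/n$. If $\sum nh(1/n)<\infty$, Lemma 5 gives $\mathcal H^h(\Lambda\cap K_R)=0$ for every $R$. Thus $\mathcal H^h(\Lambda)=0$, and $\dim_H\Lambda\le2$. ∎

The same proof works for any pencil $aT_1+bT_2$ as in Theorem 2, with $a>0$. In the example above, the parameter set contains the surface $|b|=a>1$. So the bound $2$ is optimal for such pencils.

The assertion about lines is proved at the end of the next section.

## 4. Real families

For a nonconstant real polynomial $p$, let $\mathcal C(p)$ be the set of $\beta\in\mathbb R$ such that

- $p(\beta)\ne0$ and $p'(\beta)=0$;
- $|p|$ is strictly decreasing on some interval $[\beta-\varepsilon,\beta]$.

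Such points are zeros of $p'$ beyond those required by Rolle's theorem. One polynomial can have many of them, but its successive derivatives have at most one on average.

**Lemma 7.** *Let $p_k$, $k\ge0$, be monic real polynomials with $\deg p_k=k$ and $p_k'=kp_{k-1}$. Then $\sum_{k=1}^N\#\mathcal C(p_k)\le N$ for every $N$.*

*Proof.* Let $z_k$ be the number of real zeros of $p_k$, counted with multiplicity.

A zero of $p_k$ of multiplicity $j$ is a zero of $p_k'$ of multiplicity $j-1$. Between two consecutive distinct zeros of $p_k$, the function $|p_k|$ has a local maximum, which is a further zero of $p_k'$. This accounts for at least $z_k-1$ zeros of $p_k'$, and none of them belongs to $\mathcal C(p_k)$. Hence
$$z_{k-1}\ge z_k-1+\#\mathcal C(p_k).$$
Sum over $1\le k\le N$, and use $z_0=0$ and $z_N\ge0$. ∎

The next lemma produces such a point from five inequalities at a single parameter. The alternating signs supply the monotonicity that replaces a bound on higher derivatives.

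**Lemma 8.** *Let $(p_k)$ be as in Lemma 7, let $N\ge5$, and let $c,t\in\mathbb R$. Put $q_j=(-1)^jc\,p_{N-j}$ for $0\le j\le4$. Suppose that*
$$1<q_0(t)<2,\quad 0<q_1(t)<\tfrac14,\quad q_2(t)>1,\quad 0<q_3(t)<\tfrac14,\quad q_4(t)>0. \tag{5}$$
*Then there is $\beta\in\bigcup_{k=N-3}^N\mathcal C(p_k)$ with*
$$|\beta-t|\le1/N\qquad\text{and}\qquad\tfrac34\le c\,p_N(\beta)\le2 .$$

*Proof.* For $0\le j\le3$ we have $q_j'=-(N-j)q_{j+1}$. Let $[t,\beta)$, with $\beta\le\infty$, be the maximal interval starting at $t$ on which all five functions are positive. On this interval $q_0,\dots,q_3$ are strictly decreasing. In particular $q_1,q_3<\frac14$ there.

Integrating the equations for $q_0'$ and $q_2'$ gives
$$q_0(s)\ge\tfrac34,\qquad q_2(s)\ge\tfrac34\qquad\text{for }t\le s\le\min(\beta,\,t+1/N).$$
If $\beta>t+1/N$, then
$$q_1(t+1/N)\le\frac14-\frac{N-1}{N}\cdot\frac34<0,$$
which contradicts the definition of $\beta$. Therefore $\beta\le t+1/N$, and $\frac34\le q_0(\beta)\le2$.

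By maximality, some $q_j$ vanishes at $\beta$. Take the least such $j$, so that $1\le j\le4$. Then $q_{j-1}$ is positive and strictly decreasing on $[t,\beta]$, and $q_{j-1}'(\beta)=0$. Hence $\beta\in\mathcal C(p_{N-j+1})$. ∎

### Proof of Theorem 3

Assume that $\Lambda\neq\varnothing$. There is $f\in X^*$ with $f(x)=1$. Indeed, take $g\in X^*\setminus\{0\}$ and an operator $A$ with $x\in HC(A)$. Then $g(A^nx)\ne0$ for some $n$, and we normalize $g\circ A^n$.

The functionals $(T^*)^jf$, $j\ge0$, are linearly independent (compare [11, Lemma 6.1]). Otherwise they would span a nonzero finite-dimensional $T^*$-invariant space. A hypercyclic operator $aT+bI$ would then induce a hypercyclic operator on a nonzero finite-dimensional quotient of $X$, and there is no such operator [8, Chapter 2].

The polynomials
$$p_k(t)=f\big((T+tI)^kx\big)$$
satisfy the hypotheses of Lemma 7. For $n\ge1$, let $E_n\subset\mathbb R^2$ be the union of the closed discs of radius $2/n$ centred at the points
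$$\Big(-\frac1n\log|p_{n+4}(\beta)|,\ \beta\Big),\qquad \beta\in\bigcup_{k=n+1}^{n+4}\mathcal C(p_k),\quad p_{n+4}(\beta)\ne0 .$$
Let $M_n$ be the number of these discs. By Lemma 7,
$$\sum_{n\le N}M_n\le4(N+4)\le20N .$$
Since $h(1/n)$ is nonincreasing, summation by parts gives
$$\sum_nM_nh(1/n)\le20\sum_nh(1/n)<\infty. \tag{6}$$

Now let $(a,b)\in\Lambda$. As in Section 3, $a\ne0$. Put $t=b/a$, so that $aT+bI=a(T+tI)$. The continuous linear map
$$X\to\mathbb R^5,\qquad y\mapsto\big(f((T+tI)^jy)\big)_{0\le j\le4},$$
is onto, by the linear independence above. It sends $(aT+bI)^nx$ to
$$a^n\big(p_n(t),\dots,p_{n+4}(t)\big).$$
These vectors therefore visit every nonempty open subset of $\mathbb R^5$ infinitely often. In particular, (5) holds with $N=n+4$ and $c=a^n$ for infinitely many $n$.

For each such $n$, Lemma 8 gives $\beta\in\bigcup_{k=n+1}^{n+4}\mathcal C(p_k)$ with
$$|t-\beta|\le\frac1n,\qquad\Big|\log|a|+\frac1n\log|p_{n+4}(\beta)|\Big|\le\frac1n .$$
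Thus $(\log|a|,t)\in E_n$ for infinitely many $n$.

By (6) and Lemma 5, the set $\{(\log|a|,b/a):(a,b)\in\Lambda\}$ is $\mathcal H^h$-null. Its images under the two locally Lipschitz maps $(u,t)\mapsto\pm e^u(1,t)$ cover $\Lambda$. Hence $\mathcal H^h(\Lambda)=0$. Taking $h(r)=r^s$ with $s>1$ gives $\dim_H\Lambda\le1$. ∎

### The assertion about lines in Theorem 1

Write $\ell=b_0+e^{i\theta}\mathbb R$ and put $T'=e^{-i\theta}(T+b_0I)$. If $b/a=b_0+e^{i\theta}t$, then
$$aT+bI=e^{i\theta}(aT'+atI).$$
Multiplying an operator by $e^{i\theta}$ does not change its hypercyclic vectors. This is the theorem of León-Saavedra and Müller [9], extended to topological vector spaces in [10].

Apply Theorem 3 to $T'$ on $X$ regarded as a real space. The pairs $(a,at)$ that occur form a set of dimension at most $1$, and $(a,b)$ is a linear function of $(a,at)$. ∎

### Proof of Corollary 4

Suppose that the set $\Lambda=\{A\in\mathcal V:x\in HC(A)\}$ is nonempty. Then the Fréchet space is separable, so $\Lambda$ is a $G_\delta$ set and is measurable.

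Write $\mathcal V=\mathcal W\oplus\mathbb RI$. Here $\mathcal W\ne\{0\}$, because scalar operators are not hypercyclic. For each $T$ in a Euclidean unit sphere of $\mathcal W$, Theorem 3 shows that $\{(a,b):aT+bI\in\Lambda\}$ has area zero. Polar coordinates in $\mathcal W$ and Fubini's theorem complete the proof. ∎

## 5. Holomorphic families

Let $\tau_bF(z)=F(z-b)$. On the space of all entire functions, the operators $a\tau_b$ with $a,b\in\mathbb C\setminus\{0\}$ have a common hypercyclic vector [11, Theorem 1.2]. This parameter set has dimension $4$, so Theorem 2 does not extend to all holomorphic families. It does extend under a growth condition.

**Theorem 9.** *Let $X$ be a complex Fréchet space and let $\Omega\subset\mathbb C^m$ be open. Let $(T_\lambda)_{\lambda\in\Omega}$ be commuting operators such that $\lambda\mapsto T_\lambda y$ is holomorphic for every $y\in X$. Assume that $\partial_1T_\lambda,\dots,\partial_mT_\lambda$ are linearly independent for every $\lambda$.*

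*Let $x\in X$ and $\rho>0$. Suppose that for every $f\in X^*$ and every compact $K\subset\Omega$ there is $C$ with*
$$\sup_{\lambda\in K}|f(T_\lambda^nx)|\le e^{Cn^\rho}\qquad(n\ge1). \tag{7}$$
*Then $\Lambda=\{\lambda\in\Omega:x\in HC(T_\lambda)\}$ has dimension at most $m\rho+1$.*

*On a Banach space, (7) always holds with $\rho=1$, so $\dim_H\Lambda\le m+1$.*

*Proof.* By the Banach–Steinhaus theorem, the directional derivatives $\partial_vT_\lambda$ are continuous operators. Differentiating $T_\lambda T_\mu=T_\mu T_\lambda$ in $\lambda$ shows that they commute with every $T_\mu$.

For $f\in X^*$, the function $f(T_{\lambda^1}\cdots T_{\lambda^n}x)$ is separately holomorphic on $\Omega^n$, hence holomorphic by Hartogs' theorem. Restricting to the diagonal shows that $f(T_\lambda^nx)$ is holomorphic, with
$$\partial_vf(T_\lambda^nx)=n\,f\big((\partial_vT_\lambda)T_\lambda^{n-1}x\big). \tag{8}$$

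Fix $\mu\in\Lambda$. The argument for (2), applied to the operators $\partial_vT_\mu$, gives a continuous linear map $\Pi:X\to\mathbb C^m$ with $\Pi((\partial_vT_\mu)x)=v$. Choose a compact neighbourhood $K\subset\Omega$ of $\mu$ and a number $R\ge2$ such that, for all $\lambda\in K$ and $v\in\mathbb C^m$,
$$|\Pi(T_\lambda x)|<R,\qquad|\Pi((\partial_vT_\lambda)x)-v|\le|v|/4 .$$

Put $\Phi_n(\lambda)=\Pi(T_\lambda^nx)$. If $\lambda\in\Lambda\cap K$, then $T_\lambda^{n-1}x$ visits each neighbourhood of $x$ infinitely often. By (8), $\lambda\in E(\Phi_n,n,R)$ for infinitely many $n$.

Apply Lemma 6(b) on an open neighbourhood of $K$ that is relatively compact in $\Omega$. By (7) we may take $d=Cn^\rho$. Hence $K\cap E(\Phi_n,n,R)$ is covered by $O(n^{m\rho})$ balls of radius $1/n$. Lemma 5 gives $\dim_H(\Lambda\cap K)\le m\rho+1$. Countably many such sets $K$ cover $\Lambda$.

On a Banach space, $\sup_K\|T_\lambda\|<\infty$ by uniform boundedness, which gives (7) with $\rho=1$. ∎

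The next corollary answers [11, Questions 7.5 and 7.6] negatively.

**Corollary 10.**

*(a) On a Hilbert space, there is a holomorphic operator group $(\tau_b)_{b\in\mathbb C}$ such that the operators $\tau_b$, $b\ne0$, are all hypercyclic but have no common hypercyclic vector.*

*(b) On a Fréchet space, there is a holomorphic operator group $(\tau_b)_{b\in\mathbb C}$ such that the operators $a\tau_b$, $a,b\ne0$, are all hypercyclic but have no common hypercyclic vector.*

*Proof.* (a) Let $X$ be the Hilbert space of entire functions $\sum c_kz^k$ with $\sum(k!)^4|c_k|^2<\infty$. Chan and Shapiro [3] proved that every nontrivial translation is hypercyclic on $X$. In their notation, $X=E^2(\gamma)$ for the admissible comparison function with coefficients $\gamma_k=(k!)^{-2}$.

In the orthonormal basis $z^k/(k!)^2$, differentiation $D$ is the backward shift with weights $1/k$. Hence $\|D^k\|=1/k!$. The group $\tau_b=e^{-bD}$ is holomorphic, and
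$$\|\tau_b\|\le\sum_k\frac{|b|^k}{(k!)^2}\le e^{2\sqrt{|b|}} .$$
Theorem 9 applies with $m=1$ and $\rho=1/2$. For each $F\in X$, the set $\{b:F\in HC(\tau_b)\}$ has dimension at most $3/2<2$.

(b) Put $\rho=5/4$. Let $X$ be the Fréchet space of entire functions for which all the norms
$$\|F\|_k=\sup_z|F(z)|e^{-|z|^\rho/k}\qquad(k\ge1)$$
are finite. Since $|z-b|^\rho\le2|z|^\rho+2|b|^\rho$, we have
$$\|\tau_bF\|_k\le e^{|b|^\rho/k}\|F\|_{2k}. \tag{9}$$
By (9) and Cauchy's estimates in $b$, the group $(\tau_b)$ is holomorphic.

If $F=\sum c_jz^j\in X$, Cauchy's estimate on the circle of radius $2|z|$ gives $\|c_jz^j\|_k\le2^{-j}\|F\|_{4k}$. So Taylor series converge in $X$, and polynomials are dense.

The functions $e_w(z)=e^{wz}$ belong to $X$, and $f(e_w)=\sum_jf(z^j)w^j/j!$ for $f\in X^*$. By the Hahn–Banach theorem, the $e_w$ with $w$ in any nonempty open set span a dense subspace.

Now $a\tau_be_w=ae^{-bw}e_w$. For $a,b\ne0$, the eigenvalue has modulus less than $1$ on one open half-plane and greater than $1$ on another. Both sets of eigenvectors have dense span. By the Godefroy–Shapiro criterion [6], [8, Chapter 3], $a\tau_b$ is hypercyclic.

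The partial derivatives $\tau_b$ and $-aD\tau_b$ of this family are linearly independent, and (9) implies (7). Apply Theorem 9 with $m=2$. For each $F\in X$, the set of $(a,b)\in(\mathbb C\setminus\{0\})^2$ with $F\in HC(a\tau_b)$ has dimension at most $7/2<4$. ∎
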